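# When a delayed driver and a periodic force make a Duffing oscillator climb a ladder of resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

A Duffing oscillator driven by a time-delayed Duffing oscillator and by a periodic force can oscillate more strongly than under either perturbation alone. This *coupling-forcing resonance* has been reported from simulations. We prove that the two perturbations cooperate, determine the amplitude they can sustain, and show that the gain is unbounded. The results hold for weak damping, when one perturbation is slow and the other is weak. Neither alone can then raise the action appreciably. Together they carry some solutions up a ladder of resonances to its first gap, and keep them there forever. The limiting amplitude is independent of the strength of the weak force and grows as the power $1/7$ of its frequency, with an explicit constant. For a weakly coupled driver on a limit cycle, the ladder has no gap.

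## I. Introduction

Resonances of driven nonlinear oscillators are usually classified by the ingredient that induces them. Some need two ingredients at once. To establish such a resonance, one must show that a large response exists and that neither ingredient could have produced it alone.

Coccolo and Sanjuán [1], continuing their work on coupling-induced and transmitted resonance [2], studied a Duffing oscillator driven by a time-delayed Duffing oscillator and by a periodic force. For the coupling constant $C=1.66$, their simulations show large oscillations near the forcing frequency $2$, which disappear when either perturbation is removed. They called this the coupling-forcing resonance. A later study of a related, fractionally damped pair [3] is also numerical. These works give neither a proof of the cooperation nor a law for its amplitude.

The mechanism used below is known in physics. A slowly moving resonance can capture an orbit and carry it along [4], as in autoresonance [5] and bucket transport [6], and slow modulation can cause diffusion [7]. The closest work is that of Itin and Neishtadt [8]. They argued heuristically, with numerical support, that a billiard particle gains energy when the regions swept by different resonances overlap. Rigorous results on sustained energy growth in slow-fast systems [9] rely on chaotic frozen dynamics, whereas our system is nearly integrable and damped.

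In this work we find the largest action that the response can reach, and prove that it is attained. The upper bound is an instance of averaging to a differential inclusion [10]. For the lower bound we adapt Birkhoff's device of filling a region along verticals [11], which underlies drift theorems for conservative twist maps [12]. Combined with the exact contraction of area, it controls infinitely many resonance passages without any assumption of random phases.

We introduce the model in Sec. II and analyze the resonance in Sec. III. Conclusions and limitations are given in Sec. IV.

## II. Model

We use the equations and nonlinearities of [1]:

$$\ddot x_1+\mu\dot x_1-\tfrac12x_1(t-\tau)-x_1+x_1^3=F\cos\omega_1t,\tag{1}$$

$$\ddot x_2+\mu\dot x_2-x_2+x_2^3=C(x_1-x_2)+f\cos\omega_2t.\tag{2}$$

As in [1], the transient of the driver $x_1$ is discarded. We fix $m,\nu>0$, put $\mu=m\delta$, and let $\delta\to0$ in one of two regimes.

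- **Regime I (slow driver, weak force).** Here $f=\delta$ and $\omega_1=\nu\delta$. The parameters $0<\tau<\pi/2$, $C>1$, $\omega_2>0$ and a small $F\ge0$ are fixed. The driver follows the solution in Lemma 1(a).
- **Regime II (free driver, weak coupling).** Here $F=0$, $C=\delta$ and $\omega_2=\nu\delta$, while $f>0$ is fixed. The driver follows any cycle that converges, in period and profile, to a nonconstant cycle of (1) with $\mu=0$.

In both regimes $x=x_2$ satisfies

$$\ddot x+m\delta\dot x+\kappa x+x^3=\ell(\nu\delta t)+\delta g(\omega t),\qquad \kappa=C-1,\tag{3}$$

with $2\pi$-periodic functions $\ell$ and $g$. In Regime I, $\ell(\omega_1t)=Cx_1(t)$, $g=\cos$ and $\omega=\omega_2$. In Regime II, $\ell=f\cos$ and $g(\omega t)=x_1(t)$.

The data $\kappa,\omega,g,\ell$ may depend on $\delta$, but they converge, $g$ uniformly and $\ell$ in $C^1$. Hypotheses refer to the limiting data, and coordinates to the actual data. We write $\Lambda=[\lambda_-,\lambda_+]$ for the range of the limiting $\ell$, and $s=\delta t$ for the slow time.

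### A. The driver system

**Lemma 1.** (a) Let $0<\tau<\pi/2$. For small $F$ and $\mu$, Eq. (1) has an attracting $2\pi/\omega_1$-periodic solution near $\sqrt{3/2}$. As a function of $\phi=\omega_1t$, it converges in $C^1$, as $\mu,\omega_1\to0$, to the root near $\sqrt{3/2}$ of $\xi^3-\frac32\xi=F\cos\phi$.

(b) For $F=0$ and $\tau$ slightly above $\pi/2$, there is an attracting cycle of the kind required in Regime II.

*Proof.* With $y=x_1-\sqrt{3/2}$, Eq. (1) becomes

$$\mathcal Ly:=\ddot y+\mu\dot y+\tfrac72y-\tfrac12y(t-\tau)=F\cos\omega_1t-3\sqrt{3/2}\,y^2-y^3 .$$

Let $\zeta=p+iq$ be a characteristic root with $p,q\ge0$. Then $|\zeta|^2\le|\zeta(\zeta+\mu)|\le4$, and $q\neq0$. The imaginary part of the characteristic equation is $(2p+\mu)q+\frac12e^{-p\tau}\sin q\tau=0$, which forces $q\ge\pi/\tau$.

For $\tau<\pi/2$ there is therefore no such root, even at $\mu=0$. Hence $\mathcal L$ has a bounded inverse on bounded continuous functions, uniformly for small $\mu$ [13]. The contraction principle gives a small periodic solution, which is attracting by linearized stability. Differentiating the equation gives $\dot y=O(\omega_1)$ and $\ddot y=O(\omega_1^2)$. The profiles are thus bounded in $C^2$, and each $C^1$ limit solves the cubic. This proves (a).

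At $\mu=0$ and $\tau=\pi/2$, the only roots with $p\ge0$ are $\pm2i$. They are simple, and $\operatorname{Re}d\zeta/d\tau=\operatorname{Re}[i/(4i-\pi/4)]>0$. The Hopf branch has period $2\tau$ and expansion

$$y=\varepsilon\cos\frac{\pi t}{\tau}+\varepsilon^2\sqrt{\tfrac32}\Big(-\frac12+\frac3{26}\cos\frac{2\pi t}{\tau}\Big)+\cdots,\qquad \frac{\pi^2}{\tau^2}=4-\frac{42}{13}\varepsilon^2+\cdots .$$

The bifurcation is nondegenerate and supercritical. Its cycles are hyperbolic and attracting, so they persist for small $\mu$ [13]. ∎

### B. The response system

Freeze the slow force at a value $\lambda$, and put $V=x^4/4+\kappa x^2/2-\lambda x$ and $E=\dot x^2/2+V$. The *action* $I$ is the area of the sublevel set of the energy, divided by $2\pi$.

A level is *regular* if $V=E$ has exactly two real roots $z\pm a$, both simple. We call $a$ its *amplitude*. All levels $I>0$ are regular if $\kappa>0$, and all large levels are regular in any case. On regular levels we use action-angle variables, with frequency $\Omega(I,\lambda)$ and

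$$x=X(\theta,I,\lambda)=\sum_{n\ge0}b_n(I,\lambda)\cos n\theta .$$

**Lemma 2.** On regular levels the following hold.

(a) $\partial_I\Omega>0$ whenever $(\kappa+a^2)^3>11\lambda^2$. If $\kappa>0$, then at $a=0$ one has $\Omega^2=\kappa+3z^2$ and $\partial\Omega^2/\partial(a^2)=\frac34(1-10z^2/\Omega^2)$.

(b) For $n\ge1$, $b_n\ne0$ if $n$ is odd or $\lambda\ne0$.

(c) Let $A$ be the amplitude of the orbit with the same action for $\kappa=\lambda=0$. As $A\to\infty$, with $\kappa,\lambda$ bounded, $a/A\to1$ and

$$1/\Omega=A^{-1}W(\kappa/A^2,\lambda^2/A^6).$$

Here $W$ is analytic near the origin, $W(0,0)>0$ and $\partial_2W(0,0)=-\beta$, where

$$\beta=\frac{4\,\Gamma(3/4)}{\sqrt{2\pi}\,\Gamma(1/4)}\approx0.539 .$$

*Proof.* (a) Comparing coefficients gives

$$E-V=\tfrac14\big(a^2-(x-z)^2\big)\big(x^2+2zx+3z^2+a^2+2\kappa\big),\qquad \lambda=z(\kappa+z^2+a^2).$$

Put $U=\kappa+3z^2+a^2$ and $P=(U^2-4z^2a^2)^{1/2}$. The standard reduction of the period integral [14, formula 259.00] expresses the frequency as an arithmetic-geometric mean:

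$$\Omega=\operatorname{agm}\Big(\sqrt P,\ \sqrt{(P+\kappa+3z^2)/2}\Big).$$

Let a prime denote $d/d(a^2)$ at fixed $\lambda$. Then $(z^2)'=-2z^2/U$ and $PP'=U-8z^2+4z^2a^2/U$. Setting $a=0$ gives the stated formulas.

The hypothesis implies $\kappa+a^2>11z^2$, that is, $U>14z^2$. Since $P\le U$, we get $P'\ge1-8z^2/U>6z^2/U$. Both arguments of the mean therefore have positive derivative.

(b) The frozen solution with $x(0)=z+a$ is an elliptic function of order two, with real period $\Pi=2\pi/\Omega$. Let $\sigma_+$ and $\sigma_-$ be the integrals of $(2(V-E))^{-1/2}$ over $(z+a,\infty)$ and $(-\infty,z-a)$, and let $\sigma=\sigma_++\sigma_-$.

Along the imaginary axis, $x$ rises to a pole at $i\sigma_+$, returns from $-\infty$, and reaches $z-a$ at $i\sigma$. Thus $\Pi/2+i\sigma$ is a period. Together with $\Pi$ it generates all periods: any period has real part in $(\Pi/2)\mathbb Z$, and $x=z+a$ on $[0,2i\sigma)$ only at $0$.

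The poles in a cell are $i\sigma_+$ and $\Pi/2+i\sigma_-$, with residues $-i\sqrt2$ and $i\sqrt2$. Integrating $xe^{in\Omega t}$ around the cell gives

$$b_n=2\sqrt2\,\Omega\,\frac{e^{-n\Omega\sigma_+}-(-1)^ne^{-n\Omega\sigma_-}}{1-(-1)^ne^{-n\Omega\sigma}} .$$

This vanishes only if $n$ is even and $\sigma_+=\sigma_-$. In that case all even harmonics vanish, so the cubic $V'$ is odd about $b_0$. This forces $b_0=\lambda=0$.

(c) The form of the expansion follows from scaling and the symmetry $(x,\lambda)\mapsto(-x,-\lambda)$. To compute $\beta$, take $\kappa=0$ and put $\chi=\Gamma(3/4)/\Gamma(1/4)$. We have

$$I=\frac1\pi\int\sqrt{2(E-V)}\,dx,\qquad \partial_\lambda^2I=\partial_E^2\,\frac1\pi\int x^2\sqrt{2(E-V)}\,dx .$$

At $\lambda=0$ these are Beta integrals, and they give $I\propto E^{3/4}(1+\frac34\chi^2\lambda^2E^{-3/2}+\cdots)$. Inverting, $E=A^4/4-2\chi^2\lambda^2/A^2+\cdots$. Hence $\Omega=\partial_IE=\sqrt{2\pi}\chi A\,(1+4\chi^2\lambda^2/A^6+\cdots)$. ∎

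A *band* is a compact interval of levels that are regular for all $\lambda\in\Lambda$. It is a *twist band* if $\partial_I\Omega\neq0$ throughout. Using $\partial_EI=1/\Omega$ and $\partial_\lambda I=b_0/\Omega$, Eq. (3) becomes, in a band,

$$\dot I=\delta Y,\qquad \dot\theta=\Omega+\delta Z,$$

$$Y=g(\omega t)\,\partial_\theta X-m\Omega(\partial_\theta X)^2+\nu\ell'(\nu s)\frac{b_0-X}{\Omega}.\tag{4}$$

The functions $Y,Z$ and their derivatives in $(\theta,I)$ are bounded. The last two terms of $Y$ have $\theta$-averages $-mI$ and $0$. The first term produces the subharmonic Melnikov function [15] and its maximum:

$$M(\psi,I,\lambda)=\lim_{T\to\infty}\frac1T\int_0^Tg(\omega t)\,\partial_\theta X(\psi+\Omega t,I,\lambda)\,dt,\qquad G(I,\lambda)=\max_\psi M .$$

The function $M$ has zero mean in $\psi$, and it vanishes if $\Omega/\omega$ is irrational. In Regime I, $M=-\frac n2b_n\sin n\psi$ if $\omega_2=n\Omega$ with $n\in\mathbb N$, and $M=0$ otherwise.

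## III. Coupling-forcing resonance

Consider Regime I. As the driver moves, the ratio $\omega_2/\Omega$ at level $I$ sweeps the interval

$$N(I)=\{\omega_2/\Omega(I,\lambda):\lambda\in\Lambda\}.$$

The level meets a resonance when this interval contains an integer. Given an initial level $I_0>0$, we locate the first gap in the ladder of resonances by

$$I_*=\inf\{I\ge I_0:\operatorname{int}N(I)\cap\mathbb N=\emptyset\},\qquad I^*=\inf\{I\ge I_0:N(I)\cap\mathbb N=\emptyset\}.$$

Both are finite, because $\Omega\to\infty$ as $I\to\infty$.

**Theorem 1.** Suppose that $I_*>I_0$ and that $[I_0,I^*]$ is a twist band. For every $\eta>0$ there is $\epsilon>0$ such that the following hold when $\nu\le\epsilon$, $m\le\epsilon\nu$, and $f$ is small enough, depending on $m$ and $\nu$.

(a) Some solution with $I(0)=I_0$ satisfies $I(t)\ge I_*-\eta$ for all large $t$.

(b) Every solution with $I(0)\le I_0$ satisfies $I(t)\le I^*+\eta$ for all $t\ge0$.

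(c) If the force is removed, or the driver is at rest, every solution with $I(0)\le I_0$ satisfies $I(t)\le I_0+\eta$ for all $t\ge0$.

In a twist band, the endpoints of $N(I)$ move strictly monotonically in the same direction. Hence $I_*=I^*$ unless both endpoints of $N(I_*)$ are integers. Apart from that coincidence, the theorem determines the largest steady amplitude reachable from $I_0$.

### A. The effect of each perturbation alone

Call a level $\bar I$ in the interior of a band a *barrier* if $G(\bar I,\lambda)<m\bar I$ for all $\lambda\in\Lambda$.

**Lemma 3.** (a) Along solutions in a band, any uniform limit $c(s)$ of $I(s/\delta)$ as $\delta\to0$ satisfies

$$c'\le-mc+G\big(c,\ell(\nu s)\big)\quad\text{almost everywhere.}\tag{5}$$

(b) If $\bar I>I_0$ is a barrier and $\delta$ is small, then $I(0)\le I_0$ implies $I(t)<\bar I$ for all $t\ge0$.

*Proof.* Fix $T_0$. Freeze $I$ and the slow phase $\phi=\nu s$, and average $Y$ over a time $T_0$ of the linear flow with frequencies $(\Omega,\omega)$. Let $D_{T_0}(I,\phi)$ be the maximum of this average over the two initial angles.

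This function is continuous. Averages along a linear torus flow converge uniformly in the initial point, so $D_{T_0}\to-mI+G$ pointwise as $T_0\to\infty$.

During a time $T_0$, the true motion differs from the frozen one by $o(1)$. Its action therefore increases by at most $\delta T_0(D_{T_0}+o(1))$. Summing and passing to the limit gives $c'\le D_{T_0}(c,\nu s)$ almost everywhere. Letting $T_0\to\infty$ through the integers proves (a).

Suppose that (b) fails along a sequence $\delta\to0$. Move the time origin to the first arrival at $\bar I$. Since $|dI/ds|$ is bounded in the band, a subsequence of actions converges on some interval $[-s_0,0]$, and we may assume that the slow phases at arrival converge to some $\phi_0$. The limit satisfies $c\le c(0)=\bar I$.

Choose $T_0$ with $D_{T_0}(\bar I,\phi_0)<0$. The previous estimate gives $c'<0$ near $s=0$, a contradiction. ∎

**Proposition 1.** Suppose that $g=0$ or that $\ell$ is constant, and that all levels $I\ge I_0$ are regular. For each $\eta>0$ and small $\delta$, $I(0)\le I_0$ implies $I(t)\le I_0+\eta$ for all $t\ge0$.

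*Proof.* If $g=0$, every level above $I_0$ is a barrier. If $\ell$ is constant, $\Omega$ is an analytic, unbounded function of $I$. Thus $\Omega/\omega$ is irrational at a dense set of levels, and these are barriers. Apply Lemma 3(b). ∎

This proves Theorem 1(c). It also covers $C=0$, for levels outside the separatrix of the uncoupled oscillator.

### B. The effect of both perturbations together

The idea is to allow artificial downward jumps of the action, which make it easy to follow a resonance. We then show that a true solution does equally well.

Fix a twist band $J$ whose interior contains $I_0$ and a barrier $\bar I>I_0$. Put $T=\delta^{-1/3}$, so that $T\to\infty$ and $\delta T^2\to0$. Let $\Phi_k$ be the flow from time $kT$ to time $(k+1)T$. In one step the action changes by $O(\delta T)$.

By (4), a tangent vector $(u,w)$ obeys

$$\dot u=\partial_I\Omega\,w+O(\delta)(|u|+|w|),\qquad \dot w=O(\delta)(|u|+|w|).$$

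Consequently, uniformly in $k$,

$$D\Phi_k^{\pm1}(0,1)=\big(\pm T\,\partial_I\Omega\,(1+o(1)),\ 1+o(1)\big).\tag{6}$$

Starting from $v_0\equiv I_0$, define

$$B_k=\{I\le v_k(\theta)\},\qquad v_{k+1}(\theta)=\max\{I:(\theta,I)\in\Phi_k(B_k)\}.$$

The set $B_k$ includes the whole disc inside the band. Let $h(s)$ be the mean of $v_k$ for $k\delta T\le s<(k+1)\delta T$.

**Lemma 4.** For small $\delta$, the following hold as long as $h$ stays a fixed distance above the lower end of $J$, possibly forever.

(a) The oscillation of $v_k$ is $O(1/T)$.

(b) Every solution with $I(0)\le I_0$ has $I(t)\le h(\delta t)+O(1/T)$. One solution with $I(0)=I_0$ has $I(t)=h(\delta t)+O(1/T)$ throughout.

(c) $h(s')\ge e^{-m(s'-s+\delta T)}h(s)$ for $s'\ge s$.

*Proof.* Assume $\partial_I\Omega>0$; the other case follows by reflecting $\theta$. Put $L=2/\min\partial_I\Omega$. We show by induction that $B_k$ is compact, that

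$$v_k(\theta-p)\ge v_k(\theta)-Lp/T\qquad(0\le p\le2\pi),\tag{7}$$

and that $\Phi_k^{-1}$ maps the graph of $v_{k+1}$ into the graph of $v_k$. Inequality (7) implies (a).

Assume the claims up to $v_k$. The set $\Phi_k(B_k)$ is compact, and its top lies within $O(\delta T)$ of the range of $v_k$. Hence $v_{k+1}$ is well defined and upper semicontinuous, and $B_{k+1}$ is compact.

Take a point $Q$ on the graph of $v_{k+1}$, and write $Q=\Phi_k(\theta,I)$ with $(\theta,I)\in B_k$. The vertical segment of length $2\pi L/T$ below $(\theta,I)$ lies in $B_k$. By (6), its image runs from $Q$ to the left for at least a full turn, with slope at most $L/T$. This proves (7) for $v_{k+1}$.

Suppose that $I<v_k(\theta)$. By (7), $B_k$ contains all points $(\theta-p,I+q)$ with small $p,q\ge0$. By (6), the preimage of the upward vertical from $Q$ leaves $(\theta,I)$ into this quadrant. Then $\Phi_k(B_k)$ contains points above $Q$, which is impossible. Thus $I=v_k(\theta)$.

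Every graph point therefore lies on a true solution with $I(0)=I_0$. By Lemma 3(b), the graphs stay below $\bar I$, and the induction continues.

For each $k$ we have obtained a solution that lies on all the graphs up to step $k$. For an infinite time interval, take a limit of their initial points. Together with (a), this gives the special solution in (b). All other solutions starting in $B_0$ remain in the sets $B_k$.

Finally, the area of $B_k$ is $2\pi$ times the mean of $v_k$. The map $\Phi_k$ multiplies area by $e^{-m\delta T}$, and $B_{k+1}\supset\Phi_k(B_k)$. This proves (c). ∎

Part (c) holds however many resonances are crossed. The next lemma shows that $h$ can also follow a resonance upward.

**Lemma 5.** Let $r(s)$, $s_1\le s\le s_2$, be a curve in the interior of $J$ along which $\Omega(r,\ell(\nu s))$ is a constant rational multiple $\Omega_r$ of $\omega$. Suppose that, for some fixed $\psi$,

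$$d(s):=M\big(\psi,r,\ell(\nu s)\big)-mr-r'>0\quad\text{on }[s_1,s_2].$$

Fix $\eta>0$. For small $\delta$, $h(s_1)\ge r(s_1)+\eta$ implies $h(s_2)\ge r(s_2)-o(1)$. This holds uniformly under shifts of $[s_1,s_2]$ by multiples of $2\pi/\nu$.

*Proof.* Use the resonance curve of the actual data, which converges to $r$ in $C^1$, and keep the same notation. Put $\theta_k=\psi+\Omega_rkT$ and $r_k=r(k\delta T)$. By Lemma 4(a), $(\theta_k,r_k)\in B_k$ at the first step in $[s_1,s_2]$. We show that this property passes from $k$ to $k+1$.

Write $d=d(k\delta T)$. For $0\le q\le d$, start a solution at time $kT$ from the point $(\theta_k,r_k-q\delta T)$, which lies in $B_k$.

During the step its angle differs from $\psi+\Omega_rt$ by $O(\delta T^2)=o(1)$. Thus $Y$ differs by $o(1)$ from a periodic function of time with mean $M-mr$. The detuning $\Delta(t)=I(t)-r(\delta t)$ therefore satisfies

$$\Delta(kT+t)=\delta(td-qT)+o(\delta T),\qquad0\le t\le T.$$

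Integrating the equation for $\theta$ gives

$$\theta\big((k+1)T\big)-\theta_{k+1}=\delta T^2\big[\partial_I\Omega\,(d/2-q)+o(1)\big].$$

The right side has opposite signs at $q=0$ and $q=d$, so it vanishes at some $q=d/2+o(1)$. For that value,

$$\Delta\big((k+1)T\big)=\delta T\big(d/2+o(1)\big)>0.$$

Hence $\Phi_k(B_k)$ contains a point vertically above $(\theta_{k+1},r_{k+1})$, and $(\theta_{k+1},r_{k+1})\in B_{k+1}$. Lemma 4(a) at the last step gives the result. All estimates are uniform in $k$. ∎

Call a level $I$ *swept* if, at some $\lambda_0$ in the interior of $\Lambda$, we have $G(I,\lambda_0)>0$ and $\Omega(I,\cdot)-\Omega(I,\lambda_0)$ changes sign.

**Proposition 2.** Let $[I_0,R]$ be a twist band all of whose levels are swept. There is $\epsilon>0$ with the following property. Suppose that $\nu\le\epsilon$, that $m\le\epsilon\nu$, and that there is a barrier $\bar I>R$ for which $[I_0,\bar I]$ is a twist band. Then, for small $\delta$, some solution with $I(0)=I_0$ has $I(t)\ge R$ for all large $t$.

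*Proof.* Fix $I\in[I_0,R]$. The implicit function theorem gives a resonance curve $\rho(\lambda)$ through $(I,\lambda_0)$, and $\rho-I$ changes sign at $\lambda_0$. For a suitable $\psi$, we have $M(\psi,\rho(\lambda),\lambda)\ge G(I,\lambda_0)/2$ near $\lambda_0$.

The periodic function $\ell$ crosses a neighborhood of $\lambda_0$ in both directions. So there is an interval of slow phases, of length at most $2\pi$, on which $r(s)=\rho(\ell(\nu s))$ goes from below $I$ to above $I$. Since $r'=O(\nu)$, Lemma 5 applies to this arc for small $m$ and $\nu$.

By compactness, finitely many arcs suffice. There is $\eta>0$ such that each $I\in[I_0,R]$ has one of these arcs starting below $I-2\eta$ and ending above $I+3\eta$. Decrease $\eta$ so that $[I_0-2\eta,R]$ is a twist band. Choose $\epsilon$ so small that Lemma 5 applies to all the arcs and

$$(R+3\eta)(1-e^{-4\pi\epsilon})<\eta/2 .$$

Suppose that $h\ge I$ at some time, where $I\in[I_0,R]$. By Lemma 4(c), $h\ge I-\eta$ during the next two slow periods. These contain a complete copy of the arc, at whose end $h\ge I+3\eta-o(1)$. After the two periods we therefore have $h\ge I+2\eta$.

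Start from $h(0)=I_0$ and repeat with $I=\min(h,R)$. The function $h$ never falls below $I_0-\eta$, so the construction continues forever. Eventually $h\ge R+2\eta$ after each pair of periods, and $h\ge R+\eta$ in between. Lemma 4(b) gives the solution. ∎

*Proof of Theorem 1.* There are levels $\bar I>I^*$ arbitrarily close to $I^*$ with $N(\bar I)\cap\mathbb N=\emptyset$. They are barriers for every $m>0$, which proves (b).

If $I_0\le I<I_*$, some integer $n$ lies in the interior of $N(I)$. The analytic function $\Omega(I,\cdot)-\omega_2/n$ then changes sign at an interior point $\lambda_0$ of $\Lambda$. Since $\lambda_0>0$, Lemma 2(b) gives $G=n|b_n|/2>0$, so $I$ is swept. Proposition 2 with $R=\max(I_0,I_*-\eta)$ proves (a). ∎

### C. The effect of the coupling constant and the forcing frequency

First take the value $C=1.66$ used in [1]. With the driver at rest, the equilibrium of the response solves $z^3+0.66z=1.66\sqrt{3/2}$. This gives $z\approx1.094$ and, by Lemma 2(a), $\Omega\approx2.06$. The undamped driver has Hopf frequency exactly $2$. These two values are consistent with the repeated appearance of the frequency $2$ in [1].

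Near this equilibrium $\partial_\lambda\Omega>0$. Also $\partial_I\Omega<0$, because $10z^2>\Omega^2$. For small $F>0$, Theorem 1 therefore applies throughout the window

$$\Omega(0,\lambda_-)<\omega_2<\Omega(0,\lambda_+)$$

around $2.06$, for arbitrarily small $I_0$. The steady level $I_*=I^*$ is the small positive root of $\Omega(I,\lambda_+)=\omega_2$. It stays fixed as $f\to0$, while each perturbation alone leaves the response arbitrarily close to equilibrium.

At higher frequencies, many resonances take part and the gain has no bound.

**Theorem 2.** In Regime I, fix $F>0$ and suppose that $\partial_I\Omega>0$ for all $I\ge I_0$ and $\lambda\in\Lambda$. As $\omega_2\to\infty$, the amplitudes at the levels $I_*$ and $I^*$ both satisfy

$$a\sim\big[\beta\,(\lambda_+^2-\lambda_-^2)\,\omega_2\big]^{1/7}.\tag{8}$$

For small $F$, the hypothesis holds for every $I_0>0$ if $C\ge20$. For $C=1.66$ and small $F$, it holds if the level $I_0$ has amplitude at least $1.75$ for all $\lambda\in\Lambda$.

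*Proof.* At fixed $I$, the frequency is analytic in $\lambda\in\mathbb R$. By scaling, $\Omega\sim\sqrt3\,\lambda^{1/3}$ as $\lambda\to\infty$, so it is not constant on $\Lambda$. The length of $N(I)$ is thus $\omega_2$ times a positive continuous function of $I$. By Lemma 2(c), that function is asymptotic to $\beta(\lambda_+^2-\lambda_-^2)A^{-7}$.

Let $A_*$ denote the right side of (8), fix $0<\eta<1$, and take $\omega_2$ large. At all levels $I\ge I_0$ with $A\le(1-\eta)A_*$, the interval $N(I)$ is longer than $1$. It then has an integer in its interior.

For $(1+\eta)A_*\le A\le(1+2\eta)A_*$, its length is at most $(1+\eta)^{-6}<1$. Over this range its lower endpoint moves by an amount of order $\omega_2/A_*$, which tends to infinity. At one of these levels, therefore, $N(I)$ lies strictly between two integers. Since $a/A\to1$, this proves (8).

The last two claims follow from Lemma 2(a). Indeed $11\lambda_+^2\to16.5\,C^2$ as $F\to0$, and

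$$(C-1)^3>17C^2\quad(C\ge20),\qquad (0.66+1.75^2)^3>16.5\times1.66^2 .\qquad∎$$

For $C\ge20$, Theorems 1 and 2 show that an arbitrarily small motion of the driver and an arbitrarily weak force can take the response from arbitrarily near rest to an arbitrarily large steady amplitude.

### D. The effect of the damping and the sweep rate

The largest response can also be found when $m=\mu/f$ and $\nu=\omega_1/f$ are not small. For $S>0$, let $c_m(S)$ be the supremum of $c(S)$ over positive Lipschitz solutions of (5) with $c(0)\le I_0$. It is nonincreasing in $m$. Let $\mathcal I_f(S)$ be the largest value of $I(S/f)$ among true solutions with $I(0)\le I_0$.

**Theorem 3.** In Regime I, suppose that $G(I_0,\ell(0))=0$. Suppose also that $[I_0e^{-mS},\bar I]$ is a twist band, for some $\bar I>I_0$ with $N(\bar I)\cap\mathbb N=\emptyset$. Then

$$\lim_{m'\downarrow m}c_{m'}(S)\le\liminf_{f\to0}\mathcal I_f(S)\le\limsup_{f\to0}\mathcal I_f(S)\le c_m(S).$$

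In particular, $\mathcal I_f(S)\to c_m(S)$ for all but countably many such $m$.

*Proof.* By Lemma 4, $\mathcal I_f(S)=h(S)+o(1)$. The upper bound follows by applying Lemma 3(a) to the special solution of Lemma 4(b).

For the lower bound, take $m'$ slightly larger than $m$, and let $c$ solve (5) with $m'$ in place of $m$. We may replace $c$ by $\max(c,I_0e^{-m's})$. Since $G=0$ near $\bar I$, the path stays below $\bar I$. It therefore lies in a slightly enlarged twist band, which contains finitely many disjoint resonance curves $r_n(s)$, defined by $\Omega=\omega_2/n$.

Let $K_n$ be the compact set of times at which $c=r_n$ and $r_n'\le-m'r_n+G$. Almost everywhere on $\{c=r_n\}$ we have $c'=r_n'$. Hence $c'\le-m'c$ almost everywhere outside $\bigcup K_n$.

Consider the relatively open set of times at which $r_n'<-mr_n+G$ and which belong to no other $K_{n'}$. It contains $K_n$, and $K_n$ meets finitely many of its components. In each component, take the smallest interval containing that part of $K_n$.

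The resulting closed intervals are pairwise disjoint and do not contain $0$. At their endpoints $c=r_n$. Lemma 5 applies on each of them: $b_n$ does not vanish, so a single $\psi$ gives $M=G$ along the whole arc.

Between these intervals, $c$ decays at rate at least $m'$, while $h$ decays at rate at most $m$. Thus $\liminf h\ge c$ at the start of a gap implies $\liminf h>c$ at its end. Lemma 5 then gives $\liminf h\ge c$ at the end of the next interval. By induction, $\liminf h(S)\ge c(S)$. ∎

For $F=0$, the resonance curves are horizontal. The maximal path then decays until it meets one with $f\,n|b_n|\ge2\mu I$, which is the classical Melnikov threshold [15]. A moving driver is what turns this passive locking into growth.

### E. The effect of a larger delay

Beyond the Hopf delay, the driver oscillates without any force of its own. Its harmonics fill all the gaps in the ladder.

**Theorem 4.** In Regime II there is a level $I_1$, depending only on $f$, with the following property. For all $R>I_0\ge I_1$ and $\eta>0$, there is $\epsilon>0$ such that the following hold when $\nu\le\epsilon$, $m\le\epsilon\nu$, and $C$ is small enough.

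(a) Some solution with $I(0)=I_0$ has $I(t)\ge R$ for all large $t$.

(b) If either the coupling or the force is removed, every solution with $I(0)\le I_0$ has $I(t)\le I_0+\eta$ for all $t\ge0$.

*Proof.* By Lemma 2(c), we can choose $I_1$ so that all levels $I\ge I_1$ are regular, $\partial_I\Omega>0$, and $\Omega$ is strictly increasing in $\lambda$ on $[0,f]$. Part (b) follows from Proposition 1.

The limiting profile $g$ is not a trigonometric polynomial. If it had degree $j\ge1$, the cubic term in (1) would have degree $3j$ and could not be cancelled. Hence infinitely many Fourier coefficients $g_j$ are nonzero. The numbers $j\omega/n$, with $g_j\neq0$ and $n$ odd, are therefore dense in $(0,\infty)$.

For any $I\ge I_1$, choose $\lambda_0\in(0,f)$ such that $\Omega(I,\lambda_0)=j\omega/n$ is one of these numbers. The coefficient of $e^{in\psi}$ in $M$ is $\frac{in}2b_ng_{-j}$, which is nonzero by Lemma 2(b). Since $M$ has zero mean, $G(I,\lambda_0)>0$. Every level above $I_1$ is thus swept.

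Finally, the mean of $|\partial_\theta X|$ is $2a/\pi$, so $G\le2a\|g\|_\infty/\pi=O(I^{1/3})$. For each $m>0$, all sufficiently high levels are barriers. Proposition 2 proves (a). ∎

## IV. Conclusions

We have proved that a delayed driver and a periodic force can cooperate to sustain amplitudes that neither can reach alone from the same initial energy. The slow perturbation moves the resonances, and the weak one locks the response to them.

For a slowly moving driver, the largest reachable steady amplitude is the first gap in the resonance ladder. It is independent of the strength of the weak force and obeys the law (8). At finite sweep rates, the largest response is given by the explicit inequality (5). For a weakly coupled driver on a limit cycle, any prescribed amplitude can be exceeded forever.

Three limitations remain. First, the results are asymptotic, with no numerical threshold for $\delta$, so they do not certify the individual simulations at $\mu=0.01$ in [1]. Second, the upper bounds hold for all solutions starting at or below the given level, but the lower bounds only assert that some solution climbs. We have not estimated the measure of its initial conditions. Third, the twist hypothesis excludes passage through a zero-dispersion level [16], where $\partial_I\Omega=0$. For $C=1.66$, small and large amplitudes are therefore treated separately, and we have not connected them.

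## References

[1] M. Coccolo and M. A. F. Sanjuán, *When a periodic forcing and a time-delayed nonlinear forcing drive a non-delayed Duffing oscillator*, arXiv:2412.07547.

[2] M. Coccolo and M. A. F. Sanjuán, *Nonlinear delayed forcing drives a non-delayed Duffing oscillator* and *Transmitted resonance in a coupled system*, Commun. Nonlinear Sci. Numer. Simul. (2024).

[3] M. Rouaida, M. Coccolo and M. A. F. Sanjuán, arXiv:2604.25375.

[4] A. I. Neishtadt, Russ. Math. Surveys **69**, 771 (2014).

[5] J. Fajans and L. Friedland, Am. J. Phys. **69**, 1096 (2001).

[6] C. T. Hsu et al., Phys. Rev. Lett. **72**, 2503 (1994).

[7] B. V. Chirikov, M. A. Lieberman, D. L. Shepelyansky and F. M. Vivaldi, Physica D **14**, 289 (1985).

[8] A. P. Itin and A. I. Neishtadt, arXiv:1112.3472.

[9] V. Gelfreich and D. Turaev, Commun. Math. Phys. **283**, 769 (2008); see also N. Brännström, E. De Simone and V. Gelfreich, arXiv:0905.3087.

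[10] Z. Artstein and A. Vigodner, Proc. Roy. Soc. Edinburgh A **126**, 541 (1996).

[11] M. R. Herman, *Sur les courbes invariantes par les difféomorphismes de l'anneau*, Astérisque **103–104** (1983), Ch. I.

[12] P. Le Calvez, Ergodic Theory Dynam. Systems **27**, 869 (2007); P. Bernard, J. Amer. Math. Soc. **21**, 615 (2008); V. Mandorino, arXiv:1107.4678; M. Gidea and J.-P. Marco, arXiv:1708.08314.

[13] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993); O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, *Delay Equations* (Springer, 1995).

[14] P. F. Byrd and M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists* (Springer, 1971).

[15] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 4.6.

[16] S. M. Soskin, R. Mannella and P. V. E. McClintock, Phys. Rep. **373**, 247 (2003).
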